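\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\g{\mathfrak g}
\def\kk{\mathfrak k}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cO{\mathcal O}
\def\U{{\rm U}}
\def\SU{{\rm SU}}
\def\SO{{\rm SO}}
\def\d{{\rm d}}
\def\an#1{\langle#1\rangle}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Classifying special Lagrangian cones in $\C^m$\\ with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

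\section{Introduction}
\label{s1}

In this paper we classify the special Lagrangian cones in $\C^m$ invariant under a subgroup $\U(1)^{m-2}$ of $\SU(m)$, for every $m\ge3$. We also extend the classification to a large class of nonabelian groups acting with cohomogeneity one on the link.

Special Lagrangian (SL) cones are the tangent cones at singular points of SL $m$-folds in Calabi--Yau manifolds, so it is useful to have lists of them which are known to be complete. Joyce \cite[Th.~7.15]{Joy} proved that every $G\cong\U(1)^{m-2}$ in $\SU(m)$, outside one conjugacy class, preserves infinitely many distinct SL cones on $T^{m-1}$. These come from an o.d.e.\ with a conserved quantity $A\in(0,1)$, whose solutions close up when a hyperelliptic integral $\Psi(A)$ lies in $2\pi\Q$. He showed that $\Psi$ has different limits at $0$ and $1$. This leaves open which values $\Psi$ takes and how often, and therefore what the cones are.

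Our main results are Theorems \ref{main}, \ref{torus} and \ref{count}. Up to conjugacy, each $\U(1)^{m-2}$ in $\SU(m)$ is a group
\begin{equation}
G_a=\bigl\{\diag(e^{i\alpha_1},\ldots,e^{i\alpha_m}):\alpha_j\in\R,\ \textstyle\sum\alpha_j=\sum a_j\alpha_j=0\bigr\},
\label{Ga}
\end{equation}
where $a_1\le\cdots\le a_m$ have sum zero, and their differences are integers with highest common factor 1. Exclude Joyce's exceptional case $a=(-1,0,\ldots,0,1)$. Then up to congruence, the $G_a$-invariant SL cones with smooth connected link are the Harvey--Lawson cone, at most one explicit cone whose link meets the coordinate hyperplanes, and {\it exactly one cone on $T^{m-1}$ for each rational number $p/q$ with}
\begin{equation}
\frac{a_m-a_1}{2}<\frac pq<\Bigl(\frac{a_1^2+\cdots+a_m^2}{2}\Bigr)^{1/2}.
\label{interval}
\end{equation}
Joyce's limits already give at least one cone for each such $p/q$. What is new is that there is only one, and that there are no others. We also decide when two of these cones are congruent, and bound their densities on both sides. It follows that the number of cones of density at most $D$ with a symmetry group of rank at least $m-2$ is asymptotic to a positive constant times $D^m$.

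The group need not be abelian. Theorem \ref{main} gives existence and classification for every compact connected $G\subset\SU(m)$ for which the problem reduces to an o.d.e.\ with one further continuous unitary symmetry. We do not treat groups without this further symmetry.

Section \ref{s2} sets up notation. In \S\ref{s3} we show that for all these groups the o.d.e.\ has the form found by Joyce for tori, and is governed by a function $Q$ whose square is a polynomial with real roots. In \S\ref{s4} we prove that the rotation number of the o.d.e.\ is strictly increasing in $A$, unless $Q$ is quadratic. The point is that the inverse of $\sqrt{1-Q}$ extends to a holomorphic map of the upper half-plane to itself. We deduce the classification in \S\ref{s5}, apply it to tori in \S\ref{s6}, and give nonabelian examples in \S\ref{s7}.

Several authors have studied special cases of these equations. For $m=3$ see Castro and Urbano \cite{CU} and Haskins \cite{Has}, who also showed that the surfaces in his family are geometrically distinct, apart from the Clifford tori. Goldstein \cite{Gol} found related tori in toric K\"ahler--Einstein manifolds. The groups $\SO(m_1)\times\SO(m_2)$ were studied by Castro, Li and Urbano \cite{CLU} and by Haskins and Kapouleas \cite{HK}, who proved that a dense set of solutions close up, and found the asymptotics of the angular period and its derivative as $A\to0$. Li and Zhang \cite{LZ} have density results for more general products. To our knowledge, monotonicity on the whole interval is new. It is an analogue of Otsuki's theorem \cite{Ots} on rotational minimal hypersurfaces in spheres.

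We borrow ideas from other subjects. In \S\ref{s3} we use the convexity argument of Kempf and Ness \cite{KN}, and the relation between Lagrangian orbits and open complex orbits studied by Bedulli and Gori \cite{BG}. The factorization of $Q$ is in essence a case of Sato's theorem on the $a$-functions of prehomogeneous vector spaces \cite{Sat}, and we prove what we need of it. Treating inverse branches as self-maps of the half-plane is a device from Epstein's work \cite{Eps} on the Feigenbaum equation.

\section{Special Lagrangian cones and their symmetries}
\label{s2}

Let $m\ge3$. On $\C^m$ we use the Hermitian product $\an{z,w}=\sum\bar z_jw_j$, the K\"ahler form $\omega=\Im\an{\,,\,}$ and the form $\Omega=\d z_1\wedge\cdots\wedge\d z_m$. A real $m$-dimensional submanifold is {\it special Lagrangian} if $\omega$ and $\Im\Omega$ vanish on it. We ignore orientations, so unitary maps of determinant $\pm1$ preserve this condition. SL submanifolds are real analytic \cite[Th.~III.2.7]{HL}. Let $\cS$ be the sphere $|z|^2=m$.

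\begin{dfn}
An SL cone $N$ is {\it regular} if its {\it link} $\Sigma=N\cap\cS$ is a compact, connected, embedded submanifold. Its {\it density} is $\Theta(N)=\vol(\Sigma)/\vol(\R^m\cap\cS)$. We write $\Sym^0(N)$ for the identity component of the subgroup of $\SU(m)$ preserving $N$. Two cones are {\it congruent} if an element of $\U(m)$ takes one to the other.
\end{dfn}

Let $G\subset\SU(m)$ be compact and connected with Lie algebra $\g$, and put
\[
Z=\{z\in\cS:\an{z,\xi z}=0\text{ for all }\xi\in\g\}.
\]
This is the zero set of the moment map in $\cS$. The link of a $G$-invariant Lagrangian cone lies in $Z$, because $z$ and $\xi z$ are both tangent to the cone. For $\xi,\xi'\in\mathfrak u(m)$ we have
\begin{equation}
2i\,\omega(\xi z,\xi'z)=-\an{z,[\xi,\xi']z},
\label{iso}
\end{equation}
so the $G$-orbits in $Z$ are isotropic.

\begin{dfn}
We call $G$ {\it admissible} if there are a point $z\in Z$ and a circle subgroup $S\subset\SU(m)$ commuting with $G$, such that $\dim Gz=m-2$ and $\dim Kz=m$. Here $K=G\cdot S\cdot\U(1)$, and $\U(1)$ is the group of unit scalars.
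\end{dfn}

The first condition is the one under which the equations for $G$-invariant SL cones become an o.d.e.\ \cite[Th.~6.3]{Joy}. The second says that $S$ moves the orbit $Gz$ otherwise than by a change of phase.

\begin{ex}
\label{extorus}
Let $P=\{x\in\R^m:\sum x_j=0,\ x_i-x_j\in\Z\}$. This lattice is dual to $\{l\in\Z^m:\sum l_j=0\}$. Any subgroup $\U(1)^{m-2}$ of $\SU(m)$ can be conjugated into the diagonal torus, and then equals the group $G_a$ of \eqref{Ga} for a primitive $a\in P$, unique up to sign. For $G_a$ the set $Z$ consists of the points with $|z_j|^2=1+a_ju$ for some $u\in\R$ and all $j$. So $G_a$ is admissible, with $z=(1,\ldots,1)$ and $K=\U(1)^m$.
\end{ex}

\section{Reduction to an o.d.e.}
\label{s3}

Fix an admissible $G$, with $S$ and $K$ as above. The Lie algebra of $K$ is $\kk=\g\oplus\R\sigma\oplus\R i$, where $\sigma$ generates $S$. The set $Z$ is $K$-invariant. As $[\kk,\kk]\subset\g$, the $K$-orbits in $Z$ are isotropic by \eqref{iso}. The complexification $K^\C=K\exp(i\kk)$ is a linear algebraic group, closed under taking adjoints.

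\subsection{Two relative invariants}
\label{s31}

Choose an invariant inner product on $\kk$ and an orthonormal basis $\xi_1,\xi_2,\ldots$. For a constant $C>0$ to be fixed shortly, define a polynomial of degree $2m$ by
\[
f(z)=C\det\Bigl(\sum_j(\xi_jz)(\xi_jz)^T\Bigr).
\]
It is independent of the basis. Hence $f(gz)=\det(g)^2f(z)$ for $g\in K$, and so also for $g\in K^\C$. If $Kz$ is Lagrangian we may choose the basis with $\xi_jz=0$ for $j>m$, and then
\begin{equation}
f(z)=C\,\Omega(\xi_1z,\ldots,\xi_mz)^2\ne0.
\label{fOmega}
\end{equation}
So $\cU=\{f\ne0\}$ is nonempty, by admissibility. At each $z\in\cU$ the space $\kk z$ spans $\C^m$ over $\C$, and $K^\C z$ is open. Since $\cU$ is connected, it is a single $K^\C$-orbit.

Put $Z^\circ=Z\cap\cU$. The $K$-orbits in $Z^\circ$ are Lagrangian. As $\g$ is an ideal, $\dim_\C\g^\C z$ is constant on $\cU$, and for $z\in Z$ it equals $\dim Gz$. So all $G$-orbits in $Z^\circ$ have dimension $m-2$.

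Let $z_0$ maximize $|f|$ on $\cS$. Multiplying $z_0$ by a phase and choosing $C$, we arrange that $f(z_0)=1$. Then $|f(z)|\le(|z|^2/m)^m$, so the $K$-invariant function
\[
\Phi_0=|z|^2-\log|f|
\]
is proper on $\cU$ and has an absolute minimum at $z_0$. Differentiating gives $\an{z_0,\xi z_0}=\tr\xi$ for $\xi\in\kk$. In particular $z_0\in Z^\circ$.

For $\xi\in\kk$ and $z\in\cU$, the function $|e^{it\xi}z|^2$ of $t\in\R$ is a positive combination of real exponentials, and $\log|f(e^{it\xi}z)|$ is affine. Therefore
\begin{equation}
t\mapsto\Phi_0(e^{it\xi}z)\ \text{ is strictly convex unless }\ \xi z=0.
\label{convex}
\end{equation}
Let $H$ be the stabilizer of $z_0$ in $K$, with Lie algebra $\mathfrak h$. If $ke^{i\xi}z_0=z_0$ with $k\in K$, then $e^{i\xi}z_0$ also minimizes $\Phi_0$, so $\xi z_0=0$. Thus the stabilizer of $z_0$ in $K^\C$ is $H\exp(i\mathfrak h)$.

As $S$ is a circle and $\sigma z_0\notin\g z_0$, we can scale $\sigma$ so that
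\begin{equation}
e^{t\sigma}\in GH\quad\text{if and only if}\quad t\in2\pi\Z.
\label{norm}
\end{equation}
The closed subgroup $G\,\U(1)H$ of $K$ has codimension one and contains $[K,K]$. So it is the kernel of a character $\chi$, with $\chi(e^{t\sigma})=e^{int}$ for an integer $n\ne0$. Extend $\chi$ to an algebraic character of $K^\C$. It is trivial on the stabilizer of $z_0$, so $\zeta(gz_0)=\chi(g)$ defines a rational function $\zeta$ on $\C^m$, regular and nonzero on $\cU$.

Define $\eta=\d\zeta/(n\zeta)$. Let $\lambda:\kk\to\R$ be the linear map with $\lambda(\sigma)=1$ which vanishes on $\g\oplus\R i$. For $z\in\cU$ and $\xi\in\kk$ we have
\[
\frac{\d f}{2f}(\xi z)=\tr\xi\quad\text{and}\quad\eta(\xi z)=i\lambda(\xi).
\]
Define $u:Z\to\R$ by $\an{z,\sigma z}=iu(z)$. A point $z\in\cU$ lies in $Z$ and has $u(z)=u$ exactly when $\an{z,\xi z}=\tr\xi+iu\lambda(\xi)$ for all $\xi\in\kk$. As $\kk z$ spans $\C^m$, this is equivalent to
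\begin{equation}
\an{z,\,\cdot\,}=\frac{\d f}{2f}+u\,\eta\quad\text{at }z.
\label{key}
\end{equation}
In other words, $z$ is a critical point of $\Phi_u=\Phi_0-\frac un\log|\zeta|^2$. This function is also $K$-invariant and satisfies \eqref{convex}. So its critical points, if there are any, are absolute minima and form one $K$-orbit.

\begin{lem}
\label{lemR}
There are a polynomial $R_1$ and a rational function $R_2$ such that $|f|^2=R_1(u)$ and $|\zeta|^2=R_2(u)$ on $Z^\circ$.
\end{lem}

\begin{proof}
For any $z\in\cU$ and $u\in\R$, write the right hand side of \eqref{key} as $\an{v_u(z),\,\cdot\,}$. That 1-form is $K^\C$-invariant, so $v_u(gz)=(g^*)^{-1}v_u(z)$. If $z=gz_0$ lies in $Z^\circ$ and $u=u(z)$, then $v_u(z)=z$, and hence $v_u(z_0)=g^*gz_0$. Thus
\[
f(v_u(z_0))=|\det g|^4=|f(z)|^2,\qquad \zeta(v_u(z_0))=|\chi(g)|^2=|\zeta(z)|^2.
\]
The lemma follows, as $v_u(z_0)$ is an affine function of $u$ and $v_0(z_0)=z_0\in\cU$.
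\end{proof}

\subsection{The orbits in $Z^\circ$ and their volumes}
\label{s32}

Define a nonvanishing $K$-invariant vector field $Y$ on $\cU$ by $\an{Y,\,\cdot\,}=\frac12\eta$. For $\xi\in\kk$, the derivative of $\an{z,\xi z}$ along $Y$ is $2i\Im\an{Y,\xi z}=i\lambda(\xi)$. So the flow of $Y$ preserves $Z^\circ$, and increases $u$ at unit rate.

Let $c:I\to Z^\circ$ be the maximal integral curve with $c(0)=z_0$. It is parametrized by $u$, so the open interval $I$ is bounded. Hence $c$ leaves every compact subset of $\cU$, and $f(c(u))\to0$, at both ends of $I$. Thus $R_1$ is positive on $I$ and zero at its endpoints.

\begin{lem}
The map $(u,kH)\mapsto kc(u)$ is an embedding of $I\times K/H$ in $\cU$, with image $Z^\circ$.
\end{lem}

\begin{proof}
The flow commutes with $K$, so each $c(u)$ has stabilizer $H$. The map is therefore an injective immersion, and it is proper since $f\to0$ at the ends of $I$.

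Let $z\in Z^\circ$ and $u=u(z)$. Then $\Phi_u$ is bounded below. For $0\le t<1$ the function $\Phi_{tu}=(1-t)\Phi_0+t\Phi_u$ is proper and bounded below, and so has a critical point. By Lemma \ref{lemR}, $R_1(tu)>0$ for all $t\in[0,1]$. Hence $u\in I$. Now $z$ and $c(u)$ are both critical points of $\Phi_u$, so $z\in Kc(u)$.
\end{proof}

Define positive functions on $I$ by
\[
Q(u)=|f(c(u))|,\qquad\kappa(u)=4|Y(c(u))|^2,\qquad W=Q\kappa.
\]
Since $\eta(z)=0$ we have $\an{z,Y}=0$. Evaluating \eqref{key} on $Y$, we find that on $Z^\circ$
\begin{equation}
\eta(Y)=\tfrac12\kappa,\qquad\frac{\d f}{2f}(Y)=-\tfrac12u\kappa,\qquad\text{and so}\quad Q'(u)=-uW(u).
\label{onY}
\end{equation}
At $z\in Z^\circ$ the vector $Y$ is normal to the Lagrangian plane $\kk z$, so $iY\in\kk z$. Counting dimensions gives
\begin{equation}
\C^m=\g^\C z\oplus\C z\oplus\C Y,\qquad\kk z=\g z\oplus\R iz\oplus\R iY,
\label{split}
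\end{equation}
where the summands are orthogonal for the Hermitian product.

\begin{prop}
\label{propQ}
We have $\vol(Gc(u))=C_1W(u)^{1/2}$ for a constant $C_1>0$. There are nonzero rational numbers $b_1<\cdots<b_r$ and positive $k_1,\ldots,k_r\in\frac12\Z$ such that $I=(-b_r^{-1},-b_1^{-1})$ and
\begin{equation}
Q(u)=\prod_{j=1}^r(1+b_ju)^{k_j},\qquad\sum_{j=1}^rk_jb_j=0,\qquad k_1,k_r\ge1.
\label{Qform}
\end{equation}
\end{prop}

\begin{proof}
On a Lagrangian plane $|\Omega|$ is the volume element. All the $c(u)$ have the same stabilizer, so by \eqref{fOmega} the volume of $Kc(u)$ is a constant times $Q^{1/2}$. We can also compute it from a fixed basis of $\kk/\mathfrak h$ consisting of $i$, $\sigma$ and $m-2$ elements of $\g$. In \eqref{split} the component of $\sigma z$ along $iY$ has length $|\an{Y,\sigma z}|/|Y|=\kappa^{-1/2}$. So the volume is also a constant times $\kappa^{-1/2}\vol(Gc(u))$. This proves the first claim.

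By \eqref{onY} we have $R_1'/R_1=-2u\kappa$ and $R_2'/R_2=n\kappa$ on $I$. Hence
\[
\frac{R_1'}{R_1}=-\frac{2u}{n}\,\frac{R_2'}{R_2}
\]
as rational functions. Let $u_j\in\C$ be a root of $R_1$, of multiplicity $2k_j$. Taking residues gives $nk_j=-u_j\mathop{\rm ord}_{u_j}R_2$, so $u_j$ is a nonzero rational number. As $Q^2=R_1$ and $Q(0)=1$, this yields the product formula with $b_j=-1/u_j$, and the description of $I$. Also $\sum k_jb_j=Q'(0)=0$.

Finally, the orbits $Gc(u)$ are the images of the fixed manifold $G/(G\cap H)$ under maps with uniformly bounded derivatives, since $c(u)\in\cS$. So $W$ and $Q'=-uW$ are bounded on $I$. This forces $k_1,k_r\ge1$.
\end{proof}

\subsection{The equations}
\label{s33}

By \eqref{onY}, the functions $f$ and $\zeta$ are real and positive along $c$. Every $G$-orbit in $Z^\circ$ has the form
\[
\cO(u,\theta,\psi)=G\,e^{i\theta/m}e^{\psi\sigma}c(u),\qquad u\in I,\quad\theta,\psi\in\R,
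\]
and on it $f=Qe^{2i\theta}$ and $\zeta=|\zeta|e^{in\psi}$. Thus $u,\theta,\psi$ are local coordinates on $Z^\circ/G$, with $\d\theta=\Im(\d f/2f)$ and $\d\psi=\Im\eta$. An orbit determines $u$, and determines $\theta$ modulo $\pi$. So by \eqref{norm},
\begin{equation}
\cO\ \text{ identifies }\ I\times(0,\pi)\times\R/2\pi\Z\ \text{ with an open subset of }\ Z^\circ/G.
\label{chart}
\end{equation}

The tangent plane to a $G$-invariant Lagrangian cone at $z\in Z^\circ$ contains $\g z\oplus\R z$. By \eqref{split} it must be $\g z\oplus\R z\oplus\R e^{i\phi}Y$ for some $\phi\in\R$. By \eqref{fOmega}, $\Omega$ takes values in $\R e^{i\theta}$ on $\kk z$, and hence in $\R e^{i(\theta+\phi)}$ on this plane. So the plane is special Lagrangian if and only if it contains
\[
X=2Q^{1/2}e^{-i\theta}Y.
\]
This vector field is defined up to sign and is $G$-invariant. It is tangent to $Z^\circ$, as $Y$ and $iY$ are, and $\d u(Y)=1$, $\d u(iY)=0$. It is orthogonal to the $G$-orbits, and $|X|^2=W$.

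The planes $\g z\oplus\R X$ therefore define a foliation of $Z^\circ$, and the cone on each leaf is special Lagrangian. Conversely, let $\Sigma$ be the link of a $G$-invariant regular SL cone. A nonzero holomorphic function cannot vanish on a Lagrangian submanifold, so $\Sigma\cap\cU$ is nonempty. It is a closed submanifold of $Z^\circ$ with tangent spaces $\g z\oplus\R X$, and so a union of leaves. Computing $\d u,\d\theta,\d\psi$ on $X$ from \eqref{onY}, we obtain:

\begin{prop}
\label{propode}
The link of every $G$-invariant regular SL cone meets $\cU$ in a nonempty union of leaves. The leaves are swept out by the orbits $\cO(u(t),\theta(t),\psi(t))$, where $(u,\theta,\psi)$ is a maximal solution of
\begin{equation}
\dot u=2Q^{1/2}\cos\theta,\qquad\dot\psi=-\kappa\,Q^{1/2}\sin\theta,\qquad\dot\theta=-u\dot\psi.
\label{ode}
\end{equation}
The metric on a leaf is $W\d t^2+g_t$, where $g_t$ is a $G$-invariant metric on the orbit, of volume $C_1W^{1/2}$.
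\end{prop}

For tori these are the equations of \cite[Th.~7.2]{Joy}. They imply that $\frac{\d}{\d t}(Q^{1/2}e^{i\theta})=-uW$ is real. So $A=Q^{1/2}\sin\theta$ is constant, and
\begin{equation}
\dot u^2=4(Q-A^2),\qquad\ddot u=-2Wu,\qquad\dot\psi=-A\kappa.
\label{ode2}
\end{equation}

\section{The rotation number}
\label{s4}

In this section $Q$ is any function of the form \eqref{Qform} with {\it real} nonzero $b_1<\cdots<b_r$ and {\it real} $k_j>0$. We put $I=(-b_r^{-1},-b_1^{-1})$, $W=-Q'/u$ and $\kappa=W/Q$, and study \eqref{ode}. Define
\begin{equation}
\rho_0=\frac{b_r-b_1}{2}\qquad\text{and}\qquad\rho_1=\Bigl(\frac12\sum_{j=1}^rk_jb_j^2\Bigr)^{1/2}.
\label{rho01}
\end{equation}
Then $Q=1-\rho_1^2u^2+O(u^3)$. We call $Q$ {\it exceptional} if $Q=1-\rho_1^2u^2$, or equivalently if $W$ is constant.

The function $\log Q$ is strictly concave on $I$, with its maximum at $0$. Therefore
\[
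s={\rm sign}(u)\sqrt{1-Q(u)}
\]
is a real analytic diffeomorphism $I\to(-1,1)$. Write its inverse as $u=h(s)$. Then $h'>0$, $h(0)=0$ and $h'(0)=1/\rho_1$.

Let $A\in(0,1)$ and $B=\sqrt{1-A^2}$. The set $Q^{1/2}\sin\theta=A$ in $I\times(0,\pi)$ is a simple closed curve on which $(\dot u,\dot\theta)\ne0$. So it is one periodic orbit, of least period $T$ say. In one period $u$ rises from $h(-B)$ to $h(B)$ and falls back. Define the {\it rotation number} $\rho(A)$, and a second function $L(A)$, by
\[
\psi(t+T)=\psi(t)-2\pi\rho(A)\qquad\text{and}\qquad2\pi L(A)=\int_0^TW\,\d t.
\]
We will write both as averages of the even, real analytic function
\[
E(s)=\frac s2\Bigl(\frac1{h(s)}-\frac1{h(-s)}\Bigr),\qquad s\in(-1,1).
\]
Note that $E(0)=\rho_1$, and $E(s)\to\rho_0$ as $s\to1$.

We have $W\d u=2s\,\d s/h(s)$ and $|\dot u|=2\sqrt{B^2-s^2}$, and also $-\dot\psi=AW/(1-s^2)$. Pairing $s$ with $-s$ gives
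\[
L(A)=\frac2\pi\int_0^B\frac{E(s)\,\d s}{\sqrt{B^2-s^2}},\qquad
\rho(A)=\frac2\pi\int_0^B\frac{A\,E(s)\,\d s}{(1-s^2)\sqrt{B^2-s^2}}.
\]
In the first integral put $s=B\sin\varphi$. In the second put $s=BJ^{-1/2}\sin\varphi$, where $J=\sin^2\varphi+A^2\cos^2\varphi$. Then $1-s^2=A^2/J$, $\sqrt{B^2-s^2}=ABJ^{-1/2}\cos\varphi$ and $\d s=A^2BJ^{-3/2}\cos\varphi\,\d\varphi$. Hence
\begin{align}
L(A)&=\frac2\pi\int_0^{\pi/2}E\bigl(\sqrt{1-A^2}\,\sin\varphi\bigr)\,\d\varphi,
\label{Lint}\\
\rho(A)&=\frac2\pi\int_0^{\pi/2}E\biggl(\frac{\sqrt{1-A^2}\,\sin\varphi}{\sqrt{\sin^2\varphi+A^2\cos^2\varphi}}\biggr)\d\varphi.
\label{rhoint}
\end{align}
To show that $E$ is monotone we continue $h$ to the upper half-plane $\HH$.

\begin{lem}
\label{pick}
The function $h$ extends holomorphically across $(-1,1)$ to $\HH$, with $h(\HH)\subset\HH$.
\end{lem}

\begin{proof}
Let $\ell(u)=\sum k_j\log(1+b_ju)$, using principal values. This is holomorphic on $\HH$ and near $I$. Its derivative $\sum k_j/(u+b_j^{-1})$ has negative imaginary part on $\HH$, and so does not vanish there. Put
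\[
\mathcal D=\{w\in\C:|\Im w|<\pi\}\setminus(-\infty,0]\qquad\text{and}\qquad V=\HH\cap\ell^{-1}(\mathcal D).
\]

We claim that $\ell:V\to\mathcal D$ is proper. Take a sequence in $V$ whose image converges to $w\in\mathcal D$, and let $u_\infty$ be a limit point of it in $\HH\cup\R\cup\{\infty\}$. As $\Re\ell$ is bounded on the sequence, $u_\infty$ is neither $\infty$ nor one of the points $-b_j^{-1}$. If $u_\infty\in I$ then $w=\log Q(u_\infty)\le0$, which is false. If $u_\infty<-b_r^{-1}$, then each $\arg(1+b_ju)$ tends to $0$ or $\pi$, and the one with $j=r$ tends to $\pi$. So $\Im w\ge k_r\pi\ge\pi$, which is false. In the same way $u_\infty>-b_1^{-1}$ would give $\Im w\le-k_1\pi\le-\pi$. Thus $u_\infty\in V$, proving the claim.

The map $s\mapsto\log(1-s^2)$ takes $\HH$ into $\mathcal D$. Near $(-1,1)$ the function $h$ is holomorphic and satisfies $\ell(h(s))=\log(1-s^2)$. Since $h'>0$ on $(-1,1)$, it maps the upper half of a thin neighbourhood of $(-1,1)$ into $\HH$, and hence into $V$. In particular $V$ is nonempty, so the proper local biholomorphism $\ell:V\to\mathcal D$ is a covering. As $\HH$ is simply connected, the local lift $h$ of $\log(1-s^2)$ extends to a lift $\HH\to V$.
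\end{proof}

\begin{prop}
\label{propE}
If $Q$ is exceptional then $E$ is constant. Otherwise $E'<0$ on $(0,1)$.
\end{prop}

\begin{proof}
In the exceptional case $h(s)=s/\rho_1$, so $E\equiv\rho_1$. In general $-1/h$ maps $\HH$ to $\HH$, by Lemma \ref{pick}. By Nevanlinna's representation theorem \cite[Ch.~II]{Don},
\[
-\frac1{h(s)}=\gamma_0+\gamma_1s+\int_\R\Bigl(\frac1{x-s}-\frac x{1+x^2}\Bigr)\d\nu(x),
\]
where $\gamma_0\in\R$, $\gamma_1\ge0$, and $\nu$ is a positive measure with $\int(1+x^2)^{-1}\d\nu<\infty$. On $(-1,1)$ the function $-1/h$ is real and analytic, apart from a simple pole at $0$ of residue $-\rho_1$. By Stieltjes inversion, the restriction of $\nu$ to $(-1,1)$ is a mass $\rho_1$ at $0$. So the formula extends to real $s$ with $0<|s|<1$, and gives
\[
E(s)=\rho_1-\gamma_1s^2-\int_{|x|\ge1}\frac{s^2}{x^2-s^2}\,\d\nu(x).
\]
Hence $E'<0$ on $(0,1)$, unless $\gamma_1=0$ and $\nu$ is supported at $0$.

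In that case $1/h=\rho_1/s-\gamma_0$, so $Q=1-\rho_1^2u^2/(1+\gamma_0u)^2$. If $\gamma_0\ne0$, the rational function $Q'/Q$ would have residue $-2$ at $-1/\gamma_0$, whereas its residues are the $k_j>0$. So $\gamma_0=0$ and $Q$ is exceptional.
\end{proof}

\begin{thm}
\label{mono}
If $Q$ is exceptional then $\rho\equiv L\equiv\rho_0=\rho_1$. Otherwise $\rho_0<\rho_1$, and $\rho$ is a diffeomorphism $(0,1)\to(\rho_0,\rho_1)$ with
\[
\rho'(A)>0\qquad\text{and}\qquad\rho(A)<L(A)<\rho_1\qquad\text{for all }A\in(0,1).
\]
\end{thm}

\begin{proof}
Fix $\varphi\in(0,\pi/2)$. The argument of $E$ in \eqref{rhoint} has negative derivative in $A$. It tends to $1$ as $A\to0$ and to $0$ as $A\to1$. It is also larger than the argument of $E$ in \eqref{Lint}, which is positive. The theorem now follows from Proposition \ref{propE}, using bounded convergence for the two limits.
\end{proof}

The next result will be used to tell the cones apart. For $\SO(m_1)\times\SO(m_2)$, a relation between the derivative of the angular period and the linearized equation appears in \cite{HK}.

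\begin{cor}
\label{hill}
Suppose $Q$ is not exceptional, and let $(u,\theta,\psi)$ solve \eqref{ode} with $A\in(0,1)$. Then every bounded solution of $\ddot y=-2W(u(t))\,y$ on $\R$ is a multiple of $u$.
\end{cor}

\begin{proof}
We may take $u(0)=\psi(0)=0$ and $\theta(0)=\arcsin A$, and let $A$ vary. Write $\delta=\partial/\partial A$ and put $y=\delta\theta+u\,\delta\psi$. From $\dot\theta=-u\dot\psi$ and $\dot\psi=-A\kappa(u)$ we get
\[
\dot y=\dot u\,\delta\psi+A\kappa\,\delta u\qquad\text{and}\qquad\ddot y=\ddot u\,\delta\psi+\kappa(A\,\delta\dot u-\dot u).
\]
As $\dot u=2A\cot\theta$, the last bracket is $-2Q\,\delta\theta$. So $\ddot y=-2Wy$ by \eqref{ode2}.

Now differentiate $\theta(t+T)=\theta(t)$ and $\psi(t+T)=\psi(t)-2\pi\rho$ in $A$. The terms in $\delta T$ cancel in $y$, since $\dot\theta+u\dot\psi=0$, leaving
\[
y(t+T)=y(t)-2\pi\rho'(A)\,u(t).
\]
As $\rho'(A)\ne0$, the solution $y$ is unbounded. The space of solutions has dimension two, and contains the nonzero bounded solution $u$.
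\end{proof}

\section{The classification}
\label{s5}

We return to an admissible group $G$. Let $\Gamma$ be the group generated by $S$ and the scalar $e^{i\pi/m}$. It commutes with $G$, permutes the leaves, and translates $(\theta,\psi)$ by $\pi\Z\times\R$. Using it we can take $\theta(0)\in[0,\pi)$, so that $A\in[0,1]$. For each such $A$ the set $Q^{1/2}\sin\theta=A$ in $I\times[0,\pi)$ is a single trajectory. Also $A^2=\frac12(|f|-\Re f)$ is $\Gamma$-invariant. So {\it the leaves modulo $\Gamma$ correspond bijectively to $A\in[0,1]$}. As in \cite[\S7]{Joy} there are three cases.

\subsection{Case (a): $A=0$}

Here $\theta$ and $\psi$ are constant, and up to $\Gamma$ the leaf is $G\,c(I)$. It is not compact. Two compact, connected, real analytic submanifolds which share an open set are equal. So at most one regular SL cone $N_0$ contains this leaf. For later use, the volume of the leaf is
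\begin{equation}
C_1\int_I\frac{W\,\d u}{2Q^{1/2}}=2C_1\int_0^1\frac{E(s)\,\d s}{\sqrt{1-s^2}}\ge\pi C_1\rho_0.
\label{vola}
\end{equation}

\subsection{Case (b): $A=1$}

Here $u\equiv0$, $\theta\equiv\pi/2$ and $\dot\psi=-W(0)$. The leaf is an orbit $\Sigma_*$ of $G\cdot S$, and is the link of a regular SL cone $N_*$. By \eqref{chart} it closes up at time $2\pi/W(0)$. Hence $\vol(\Sigma_*)=2\pi C_1$.

\subsection{Case (c): $A\in(0,1)$}

By \eqref{chart}, the leaf lies over a curve in the 2-torus $\{Q^{1/2}\sin\theta=A\}\times\R/2\pi\Z$ in $Z^\circ/G$. If $\rho(A)$ is irrational the curve is dense in this torus. The closure of the leaf then has dimension $m$, and cannot lie in a link.

If $\rho(A)=p/q$ in lowest terms, with $p,q>0$, the curve is simple and closed, with least period $qT$. The leaf is then a compact, connected, embedded submanifold, and so is the link of a regular SL cone. No other link contains it, since links are connected. Its volume is $2\pi C_1qL(A)$. The curve is homotopic in $Z^\circ/G$ to $p$ times the curve of case (b). As $Z^\circ\to Z^\circ/G$ is a fibre bundle, the leaf is diffeomorphic to a $p$-fold cover of $\Sigma_*$.

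\begin{prop}
\label{isom}
Suppose $Q$ is not exceptional, and let $\Sigma$ be a compact leaf with $A\in(0,1)$. Then the identity component of the isometry group of $\Sigma$ has the same orbits as $G$. Compact leaves with different values of $A\in(0,1)$ are not isometric.
\end{prop}

\begin{proof}
By Proposition \ref{propode}, the Laplacian of a function $y(t)$ on $\Sigma$ is $-W^{-1}\ddot y$. So $\d t$ is a harmonic 1-form, of length $W^{-1/2}$. A connected group of isometries fixes every harmonic form, and hence preserves the function $W(u(t))$. This is real analytic and nonconstant, so its level sets are finite unions of $G$-orbits. The first claim follows.

An isometry from $\Sigma$ to another such leaf $\tilde\Sigma$ therefore takes $G$-orbits to $G$-orbits. It preserves their volumes, so it preserves $W$, and preserves $\d t$ up to sign. The function $u$ on $\tilde\Sigma$ thus pulls back to a periodic function $\tilde u(t)$ with $W(\tilde u)=W(u)$, which solves $\ddot y=-2W(u)y$. By Corollary \ref{hill}, $\tilde u=\gamma u$ for some $\gamma\in\R$. So $W(\gamma x)=W(x)$ for small $x$. As $W$ is analytic and nonconstant, $\gamma=\pm1$. At a zero of $u$ we have $\dot u^2=4(1-A^2)$, and similarly for $\tilde u$. Hence $\tilde A=A$.
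\end{proof}

Combining the three cases with Proposition \ref{propode} and Theorem \ref{mono} proves our first main result.

\begin{thm}
\label{main}
Let $G\subset\SU(m)$ be admissible. Let $Q$ be as in Proposition \ref{propQ}, and define $\rho_0,\rho_1$ by \eqref{rho01}. Suppose $Q$ is not exceptional. Then $\rho_0<\rho_1$, and up to the action of $\Gamma$ the $G$-invariant regular SL cones in $\C^m$ are precisely
\begin{itemize}
\item[\rm(a)] at most one cone $N_0$, whose link contains $G\,c(I)$;
\item[\rm(b)] the cone $N_*$, whose link is homogeneous; and
\item[\rm(c)] one cone $N_{p/q}$ for each fraction $p/q\in(\rho_0,\rho_1)$ in lowest terms.
\end{itemize}
The links in {\rm(c)} are inhomogeneous and pairwise non-isometric. The link of $N_{p/q}$ is diffeomorphic to a $p$-fold cover of the link of $N_*$, and
\[
p\,\Theta(N_*)<\Theta(N_{p/q})<q\rho_1\,\Theta(N_*).
\]
If $Q$ is exceptional, the list is the same except that {\rm(c)} consists of one cone for every $A\in(0,1)$.
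\end{thm}

The last sentence holds because $\rho\equiv\rho_0$ in that case, and $\rho_0$ is rational.

Allowing singular links produces no other leaves. Let $N$ be the support of a $G$-invariant SL integral current without boundary which is a cone. By Almgren's theorem \cite{Alm} its singular set has dimension at most $m-2$. The orbits of $\R_+\times G$ through $Z^\circ$ have dimension $m-1$, so $N\cap\cU$ is nonsingular. It is dense in $N$, and the volumes of the leaves are bounded below. Thus the link of $N$ is the closure of a finite union of leaves, each of which is compact or has $A=0$.

\section{$\U(1)^{m-2}$-invariant cones}
\label{s6}

Let $a\in P$ be primitive, with $a_1\le\cdots\le a_m$, and take $G=G_a$ as in Example \ref{extorus}. We can choose integers $\sigma_j$ with $\sum\sigma_j=0$ and $\sum a_j\sigma_j=1$. Then $\sigma=i\diag(\sigma_1,\ldots,\sigma_m)$ satisfies \eqref{norm}, with $H$ trivial, and the objects of \S\ref{s3} are
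\[
f=(-1)^m(z_1\cdots z_m)^2,\quad c(u)=i\bigl(\sqrt{1+a_ju}\,\bigr)_{j=1}^m,\quad Q(u)=\prod_{j=1}^m(1+a_ju).
\]
The interval $(\rho_0,\rho_1)$ is the one in \eqref{interval}. The cone $N_*$ is the Harvey--Lawson cone $N_{\rm HL}$ on $T^{m-1}$ \cite[\S III.3.A]{HL}. Joyce works with the least positive multiple $la$ of $a$ lying in $\Z^m$, and his $\Psi$ is our $2\pi l\rho$.

The function $Q$ is exceptional only for $a=(-1,0,\ldots,0,1)$. In that case Joyce \cite[\S7.5]{Joy} solves the equations explicitly, and shows that every solution gives a cone congruent to $N_{\rm HL}$. For all other $a$ we have the following.

\begin{thm}
\label{torus}
Let $a\in P$ be primitive, with $a_1\le\cdots\le a_m$ and $a\ne(-1,0,\ldots,0,1)$. Up to diagonal unitary matrices, the $G_a$-invariant regular SL cones in $\C^m$ are precisely
\begin{itemize}
\item[\rm(a)] one cone whose link meets the coordinate hyperplanes, if each of the values $a_1$ and $a_m$ occurs at most twice among the $a_j$, and no such cone otherwise;
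\item[\rm(b)] the Harvey--Lawson cone $N_{\rm HL}$; and
\item[\rm(c)] one cone $N_{a,p/q}$ for each fraction $p/q$ in lowest terms satisfying \eqref{interval}.
\end{itemize}
The cone $N_{a,p/q}$ has link $T^{m-1}$, satisfies $\Sym^0(N_{a,p/q})=G_a$, and has
\[
p<\frac{\Theta(N_{a,p/q})}{\Theta(N_{\rm HL})}<\frac{q\,|a|}{\sqrt2}.
\]
Among the cones listed, for all choices of $a$, it is congruent only to itself and to $N_{a',p/q}$ with $a'=(-a_m,\ldots,-a_1)$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, it remains to decide when $N_0$ exists, to find $\Sym^0$, and to prove the last sentence.

Suppose $a_1$ and $a_m$ each occur at most twice. Then Joyce \cite[Props.~7.6--7.8]{Joy} extends $G\,c(I)$, up to a phase, to the link of a closed, embedded, $G$-invariant SL cone which is nonsingular away from $0$. The link is $T^{m-1}$, $S^2\times T^{m-3}$ or $S^3\times T^{m-4}$, according as none, one or both of the two values are repeated.

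Suppose instead that $a_1=a_2=a_3$; the argument for $a_m$ is the same. If $N_0$ existed it would contain the limit $z$ of $c(u)$ as $u\to-a_1^{-1}$, and $z_1=z_2=z_3=0$. The element $\xi=i\diag(2,-1,-1,0,\ldots,0)$ of $\g$ has $\xi z=0$, so it preserves the Lagrangian plane $T_zN_0$. Then $\xi$ is the complexification of a real endomorphism. This is impossible, as $2i$ is an eigenvalue of $\xi$ and $-2i$ is not.

Now let $z$ lie in the link of $N_{a,p/q}$. By Proposition \ref{isom}, the connected group $\Sym^0(N_{a,p/q})$ preserves the flat torus $Gz$, and so acts on it by translations. Each of its elements therefore agrees on $Gz$ with an element of $G$. Since $a\ne(-1,0,\ldots,0,1)$, the characters by which $G$ acts on the $m$ coordinates are distinct. As all $z_j\ne0$, the orbit $Gz$ spans $\C^m$. Hence $\Sym^0(N_{a,p/q})=G$.

Finally, suppose $g\in\U(m)$ takes $N_{a,p/q}$ to a $G_{a'}$-invariant cone $N'$. Then $G_{a'}\subset gG_ag^{-1}$, and these groups are equal by dimension. So $g$ takes the weight spaces of $G_a$ to those of $G_{a'}$, and hence permutes the coordinate axes. It follows that $a'$ is a permutation of $\pm a$, and that $N'$ is not of type (a). Permuting $a$ just permutes the coordinates, and changing its sign alters neither $G_a$ nor $\rho$. So the last sentence follows from Theorem \ref{main}, as the links in (c) are inhomogeneous and pairwise non-isometric.
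\end{proof}

\begin{ex}
Let $m=3$ and $a=(-\frac13,-\frac13,\frac23)$, so that $G_a$ is conjugate to $\SO(2)$. The cones of type (c) correspond to the rationals in $(\frac12,\frac1{\sqrt3})$. The one with least numerator is $\frac47$. Its density is between $4$ and $7/\sqrt3<4.05$ times $\Theta(N_{\rm HL})$, while all the others have density greater than $5\,\Theta(N_{\rm HL})$.
\end{ex}

\subsection{Counting the cones}

After his Theorem 7.15, Joyce observes that the cones should be thought of as depending on $m$ integers with highest common factor 1. We can now make this exact. Define an open cone of dimension $m$ by
\[
\mathcal C=\Bigl\{(x,y)\in\R^m\times\R:\ {\textstyle\sum}x_j=0,\ \ \tfrac12\bigl(\max_jx_j-\min_jx_j\bigr)<y<\tfrac1{\sqrt2}|x|\Bigr\}.
\]

\begin{thm}
\label{count}
The map $N_{a,p/q}\mapsto(qa,p)$ is a bijection from the congruence classes of cones of type {\rm(c)} to the primitive vectors of $P\oplus\Z$ in $\mathcal C$, taken modulo permutations and change of sign of $x$.

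Let $\mathcal N(D)$ be the number of congruence classes of regular SL cones $N$ in $\C^m$ such that $\Sym^0(N)$ has rank at least $m-2$ and $\Theta(N)\le D\,\Theta(N_{\rm HL})$. Then $\mathcal N(D)\sim c_mD^m$ as $D\to\infty$, for a constant $c_m>0$.
\end{thm}

\begin{proof}
A primitive vector in $\mathcal C$ is uniquely of the form $(qa,p)$, with $a\in P$ primitive and $p,q$ coprime positive integers. When $a$ is a permutation of $(-1,0,\ldots,0,1)$, no such vector lies in $\mathcal C$. So the first part restates Theorem \ref{torus}.

For $(x,y)\in\mathcal C$, apply \S\ref{s4} to $Q=\prod(1+x_ju)$, giving functions $\rho_x$ and $L_x$. By Theorem \ref{mono} there is a unique $A$ with $\rho_x(A)=y$. Put $M(x,y)=L_x(A)$, so that $M>y$. By \eqref{Lint} and \eqref{rhoint}, $L_x(A)$ and $\rho_x(A)$ are continuous in $(x,A)$ and homogeneous of degree one in $x$. As $\rho_x$ is strictly increasing, $M$ is continuous and homogeneous of degree one. By \S\ref{s5},
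\[
\Theta(N_{a,p/q})=M(qa,p)\,\Theta(N_{\rm HL}).
\]

On $\mathcal C$ we have $|x|\le2\sqrt m\,y$. So $\mathcal R=\{(x,y)\in\mathcal C:M\le1\}$ is bounded, and it has nonempty interior. Its boundary lies in $\partial\mathcal C\cup\{M=1\}$, which has measure zero. Normalize volume so that $P\oplus\Z$ has covolume 1. By the usual M\"obius inversion argument, the number of primitive lattice vectors in $D\mathcal R$ is asymptotic to $\vol(\mathcal R)D^m/\sum_{l\ge1}l^{-m}$. Permutations and change of sign form a group of order $2\cdot m!$ acting faithfully, and only $O(D^{m-1})$ of these vectors have nontrivial stabilizer.

The other cones counted by $\mathcal N(D)$ are $N_{\rm HL}$ and those of type (a). By \eqref{vola} the latter have $a_m-a_1\le4D$, so there are $O(D^{m-1})$ of them. The theorem follows, with $c_m=\vol(\mathcal R)/\bigl(2\cdot m!\sum_{l\ge1}l^{-m}\bigr)$.
\end{proof}

\section{Examples with nonabelian symmetry groups}
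\label{s7}

Admissible groups can be made from homogeneous cones. Suppose a compact connected group $K_0\subset\SU(m)$ acts transitively on the link $\Sigma$ of a regular SL cone, and that $\Sigma$ has positive first Betti number. Then $K_0$ has a nontrivial character which is trivial on the isotropy groups. The identity component $G$ of its kernel is admissible: take for $S$ any central circle in $K_0$ on which the character is nontrivial.

Since $\rho_0$ is rational, the cones of type (c) in Theorem \ref{main} can also be labelled by the rationals $\rho/\rho_0$ in $(1,\rho_1/\rho_0)$. To find this interval we need to know $Q$ only up to rescaling $u$.

\begin{ex}
Let $m=m_1+m_2$ and $G=G_1\times G_2$, where $G_j\subset\SU(m_j)$ is compact and connected, and is transitive on the link $\Sigma_j$ of a regular SL cone in $\C^{m_j}$. For instance, we may take $G_j=\SO(m_j)$. Let $S$ act by scalars on each factor. The $K$-orbit through $w_1\Sigma_1\times w_2\Sigma_2$ has volume proportional to $|w_1|^{m_1}|w_2|^{m_2}$. So after rescaling $u$,
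\[
Q(u)=(1+u/m_1)^{m_1}(1-u/m_2)^{m_2}.
\]
The cones of type (c) correspond bijectively to the rationals in $\bigl(1,\sqrt{2m_1m_2/m}\,\bigr)$. For $G=\SO(m_1)\times\SO(m_2)$ this gives the complete list of the cones constructed by Haskins and Kapouleas \cite{HK}.
\end{ex}

\begin{ex}
Let $G=\SU(2)$ act on $\C^2\oplus S^2\C^2=\C^5$, and let $S$ act by scalars on the two summands. Use unitary coordinates $x_1,x_{-1},y_2,y_0,y_{-2}$, labelled by their weights. The points with $x_{-1}=y_0=0$ and
\[
|x_1|^2=2-4u,\qquad|y_2|^2=1+3u,\qquad|y_{-2}|^2=2+u
\]
lie in $Z$, where $u$ is a constant multiple of the function in \S\ref{s31}.

Here $\dim K=5$, so $f$ is a multiple of the square of the determinant of the five vector fields of the action. At the points above, the three diagonal generators contribute a factor $x_1y_2y_{-2}$ to this determinant, and the two root vectors contribute $x_1y_{-2}$. So $G$ is admissible, and
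\[
Q(u)=(1-2u)^2(1+\tfrac12u)^2(1+3u).
\]
Hence there is exactly one $\SU(2)$-invariant cone of type (c) in $\C^5$, up to congruence, for each rational in $\bigl(1,\sqrt{7/5}\,\bigr)$.
\end{ex}

Two questions remain open for nonabelian groups. We have no general criterion for the existence of the single cone $N_0$ in Theorem \ref{main}. Also, some groups with $(m-2)$-dimensional orbits in $Z$ are not admissible, such as $\SO(3)$ acting irreducibly on $\C^5$. Our method gives no conserved quantity for these, and we prove nothing about them.

\end{document}
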